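\documentclass[pre,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Exact XY critical behavior at the synchronization transition of three-state stochastic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and perturbative renormalization indicate that locally coupled discrete oscillators synchronize through a transition of the equilibrium XY class. We prove this for a family of identical three-state units with unidirectional transitions and a coupling that decays exponentially with distance. In every dimension $d\ge3$ the array synchronizes exactly at the critical point of a ferromagnetic XY model. Its order parameter, correlation function and susceptibility equal those of the XY model up to factors between $0.58$ and $1$, at every coupling and system size. Its relaxation time equals that of the XY Langevin dynamics up to constant factors, uniformly through the transition. The static exponents $\beta$, $\nu$, $\gamma$, $\eta$ and the dynamic exponent $z$ of the two systems therefore coincide. For $d\le2$ there is no global synchrony.
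\end{abstract}

\maketitle

\section{Introduction}

A population of noisy oscillators that settles into a common rhythm breaks the symmetry of translation in time. With global coupling this phenomenon is well understood~\cite{kuramoto}. With local coupling it becomes a nonequilibrium critical phenomenon, and the first question is that of its universality class. Risler, Prost and J\"ulicher~\cite{risler} argued by an expansion in $4-d$ that the class is that of the equilibrium XY model, and the field theory has since been extended to other driven systems~\cite{diehl}.

Wood, Van den Broeck, Kawai and Lindenberg~\cite{wood} tested this prediction on lattices of three-state units. Their finite-size scaling favored XY exponents, with lower and upper critical dimensions 2 and 4. The data could not exclude Ising exponents, however, and they left open whether discrete and continuous phases really belong to one class. The question is a natural one, since the units have only a threefold symmetry, which in equilibrium typically gives a first order transition for $d\ge3$. Later work on this and related lattice models~\cite{later} has added numerical and perturbative evidence, but to our knowledge no proof.

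The closest rigorous work concerns units with many states. Van Enter, K\"ulske and Opoku~\cite{eko} divided the circle of an XY model into $q$ arcs. They showed that for large enough $q$ the arc labels form a short-ranged Gibbs system, and noted that it inherits the continuum of ordered states and, in $d=2$, the slow decay of correlations. Prompted by a conjecture of Maes and Shlosman~\cite{maes}, Jahnel and K\"ulske~\cite{jk} then found a jump dynamics that rotates these states into one another. Our model is built on their construction. Their condition on $q$ never reaches the transition when $q=3$ or $4$, and their theorems do not address critical exponents or relaxation times.

Here we show that three states suffice, and we identify both the static and the dynamic critical behavior. For every $d\ge3$ we give an array of three-state units with a coupling constant $K$, and a ferromagnetic XY model with critical point $K_c<2.35$, such that the following holds for $0\le K\le2.35$.
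\begin{enumerate}
\item[(i)] The transition rates are positive and bounded, and depend exponentially weakly on distant units [Eq.~(\ref{local})].
\item[(ii)] For $K<K_c$ every translation invariant initial distribution relaxes to the same steady state. For $K>K_c$ the infinite array has undamped periodic solutions [Eq.~(\ref{osc})].
\item[(iii)] The order parameter, correlation function and susceptibility lie within explicit constant factors of their XY counterparts [Eqs.~(\ref{Cbound}) and (\ref{rbound})].
\item[(iv)] The relaxation time lies within constant factors of that of the XY Langevin dynamics [Eq.~(\ref{taubound})].
\end{enumerate}
The constants depend neither on the system size nor on the distance to the critical point, so no scaling hypothesis is needed to compare exponents. One member of the family reproduces the rule of Ref.~\cite{wood} to first order in the coupling. We do not solve that strictly nearest neighbor model itself.

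Section~\ref{model} defines the units and their coupling, and Sec.~\ref{range} shows that the coupling remains short-ranged beyond the transition. In Sec.~\ref{exact} we find the steady and oscillating states. Section~\ref{critical} derives the critical behavior, and Sec.~\ref{summary} is a summary.

\section{Three State Model}
\label{model}

A single unit~\cite{prager,wood} has a state $\sigma\in\{0,\dots,q-1\}$ and a phase $\phi=2\pi\sigma/q$. It moves from $\sigma$ to $\sigma+1$ modulo $q$ at rate $g$, and never moves backward. We are chiefly interested in $q=3$, but it costs nothing to allow any $q\ge3$. We write
\begin{equation}
\alpha=\pi/q,\qquad s=\frac{\sin\alpha}{\alpha},
\end{equation}
so that $s=3\sqrt3/2\pi\approx0.827$ for three states.

We place a unit at each site of $\mathbb Z^d$, or of a torus with $N=L^d$ sites. Let $J_{xy}=J(x-y)\ge0$ be symmetric weights that decay at least exponentially, with $J(0)=0$ and $\sum_xJ(x)=1$. Our two examples are
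\begin{equation}
J^{\rm nn}(x)=\frac{\delta_{|x|_1,1}}{2d},\qquad
J^{\rm exp}(x)=\frac{2^{-|x|_1}}{3^d-1}\quad(x\ne0).
\end{equation}
On the torus we sum over periodic images and drop the self-coupling.

To specify the rates we use an auxiliary XY model, with angles $\theta_x$ and Boltzmann weight
\begin{equation}
\exp\Big[K\sum_{\{x,y\}}J_{xy}\cos(\theta_x-\theta_y)\Big].
\label{xy}
\end{equation}
Its averages are written $\av{\cdot}$. Given all other angles, $\theta_x$ has a density proportional to
\begin{equation}
w_x(\theta)=\exp\operatorname{Re}(\bar h_xe^{i\theta}),\qquad
h_x=K\sum_yJ_{xy}e^{i\theta_y},\qquad |h_x|\le K.
\end{equation}
Divide the circle into $q$ arcs of half-width $\alpha$ centered on the allowed phases, and let $\sigma(\theta)$ be the configuration of arc labels. We denote by $\av{\cdot}_\sigma$ the XY average with every $\theta_x$ confined to the arc $\sigma_x$, and by $W_x(k)$ the integral of $w_x$ over arc $k$. Define
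\begin{equation}
P_x^\pm=\frac{w_x(\phi_x\pm\alpha)}{W_x(\sigma_x)},\qquad
Q_x=\frac{\sum_kW_x(k)}{q\,W_x(\sigma_x)},\qquad
U_x=\frac{W_x(\sigma_x+1)}{W_x(\sigma_x)}.
\end{equation}
Thus $P_x^\pm$ are the conditional densities of rotor $x$ at the two ends of its arc. For a fixed $\lambda\in(0,1]$, unit $x$ advances at the rate
\begin{equation}
g_x(\sigma)=g\,\av{2\alpha\lambda P_x^++(1-\lambda)Q_x}_\sigma .
\label{rate}
\end{equation}
The first term is the rotation rate of Ref.~\cite{jk}. The angles only serve to define a function of $\sigma$, and the dynamics is a Markov process of the discrete states alone. The rates respect lattice translations and the cyclic symmetry of the states, and they lie between $ge^{-2K}$ and $ge^{2K}$.

The meaning of Eq.~(\ref{rate}) is clearest at weak coupling. Since $\av{e^{i\theta_y}}_\sigma=se^{i\phi_y}+O(K)$,
\begin{equation}
\frac{g_x}{g}=1+Ks\sum_yJ_{xy}\operatorname{Re}\big[e^{i(\phi_x-\phi_y)}(\lambda e^{i\alpha}-s)\big]+O(K^2).
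\end{equation}
For $q=3$ and $\lambda=s/2$ we have $\lambda e^{i\alpha}-s=(s/2)(e^{2\pi i/3}-1)$. A unit in state $k$ then advances at the rate
\begin{equation}
g_x=g\exp\big[a(\mathcal N_{k+1}-\mathcal N_k)+O(K^2)\big],\qquad a=\frac{81K}{16\pi^2},
\label{weak}
\end{equation}
where $\mathcal N_k=\sum_yJ_{xy}\delta_{\sigma_y,k}$. With $J=J^{\rm nn}$, the leading term is the coupling of Ref.~\cite{wood}.

\section{Range of the Coupling}
\label{range}

At higher orders $g_x$ depends on distant units, and one might fear that this dependence becomes long-ranged at the critical point. As in Ref.~\cite{eko}, we exclude this by showing that the confined rotors have no phase transition of their own. For three states a sharper estimate is needed.

Consider one rotor with $u\in[-\alpha,\alpha]$ and density proportional to $\exp\operatorname{Re}(\bar he^{iu})$. Let $m(h)$ be the mean of $e^{iu}$, and put
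\begin{equation}
v(K)=\max_{|h|\le K}\big(1-|m(h)|^2\big).
\end{equation}
We measure distances on the circle by chords. If $f$ has Lipschitz constant 1, the derivative of its mean along any unit direction of $h$ is a covariance of two such functions. It is therefore bounded by half the mean of $|e^{iu}-e^{iu'}|^2$ over two independent copies, which is $1-|m|^2$. Hence a displacement of $\theta_y$ moves the conditional law of $\theta_x$, in Wasserstein distance, by at most $T_{xy}=Kv(K)J_{xy}$ times that displacement. Dobrushin's condition holds, for all $\sigma$ at once, if
\begin{equation}
Kv(K)<1.
\label{cond}
\end{equation}

We use two standard consequences of this condition.
\begin{enumerate}
\item[(D1)] The single-site conditional laws determine exactly one random field. Suppose that a second field has a conditional law at each $y$ within distance $b_y$ of the first. Then the two averages of a function $F$ differ by at most $\sum_{x,y}\delta_x(F)[(1-T)^{-1}]_{xy}b_y$, where $\delta_x(F)$ is the Lipschitz constant of $F$ in $\theta_x$~\cite{dobrushin}.
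\item[(D2)] In finite volume, $(1-\|T\|)\Var F$ is at most the average of $\sum_x\Var_xF$. Here $\|T\|$ is the largest row sum and $\Var_x$ is the variance given all angles but $\theta_x$ (Theorem 2.1 of Ref.~\cite{wu}).
\end{enumerate}
From now on $A$ denotes a positive constant that may change from line to line. It may depend on $q,g,\lambda,J$ and on an upper bound $K_0$ for $K$ that satisfies Eq.~(\ref{cond}), but not on $L$, $K$ or $\sigma$.

The functions $P_x^\pm$, $Q_x$ and $U_x$ have Lipschitz constants at most $AJ_{xy}$ in $\theta_y$, and the entries of $(1-T)^{-1}$ decay exponentially. Changing $\sigma_y$ alters the conditional law only at $y$. By (D1), if $\sigma$ and $\sigma'$ differ only at $y$,
\begin{equation}
|g_x(\sigma)-g_x(\sigma')|\le Ae^{-|x-y|/A}.
\label{local}
\end{equation}
The conditional laws on the torus and on $\mathbb Z^d$ differ appreciably only near the boundary, so (D1) also shows that confined averages of local functions converge as $L\to\infty$, uniformly in $\sigma$. The limiting rates define a Feller process on $\mathbb Z^d$, for which the local functions are a core~\cite{liggett}.

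Each conditional density is bounded above and below on its arc, so (D2) gives
\begin{equation}
\Var_\sigma F\le A\sum_x\av{|\partial_xF|^2}_\sigma,\qquad \partial_x=\partial/\partial\theta_x.
\label{poinc}
\end{equation}
Now let $S_x$ be functions for which the matrix $\sup|\partial_yS_x|$ has bounded row and column sums. Equation~(\ref{poinc}) gives $\Var_\sigma(\sum_xc_xS_x)\le A\sum_x|c_x|^2$ for any numbers $c_x$. By the Cauchy--Schwarz inequality and duality,
\begin{equation}
\sum_x|\Cov_\sigma(S_x,F)|^2\le A\Var_\sigma F.
\label{cov}
\end{equation}

It remains to see how far Eq.~(\ref{cond}) extends. The trivial bound $|m|\ge\cos\alpha$ gives $K\sin^2\alpha<1$, the condition of Ref.~\cite{eko}. This requires $K<4/3$ for $q=3$ and $K<2$ for $q=4$, whereas $K_c\ge2$ by the mean field bound~\cite{simon}. To do better, write $h=h_1+ih_2$ and $m=m_1+im_2$, taking $h_2\ge0$ by symmetry. The conditional mean of $\sin u$ given $|u|$ is then nonnegative, and $\cos u$ lies in $[\cos\alpha,1]$. Therefore
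\begin{equation}
\Cov(\cos u,\sin u)\ge-(m_1-\cos\alpha)m_2,\qquad
\Var\cos u\le(1-m_1)(m_1-\cos\alpha).
\end{equation}
Using $\Var\sin u=1-|m|^2-\Var\cos u$, we obtain
\begin{equation}
\frac12\frac{\partial|m|^2}{\partial h_2}
=m_1\Cov(\cos u,\sin u)+m_2\Var\sin u
\ge m_2\big(1+\cos\alpha-|m|-|m|^2\big).
\end{equation}
Suppose that $m_0>0$ satisfies $m_0+m_0^2<1+\cos\alpha$. Then $|m|$ cannot fall below $m_0$ as $h_2$ increases. On the real axis $m=m_1$ increases with $h_1$. Thus the single inequality $m_1(-K)\ge m_0$ implies $v(K)\le1-m_0^2$.

For $q=3$ we take $K=2.35$ and $m_0=0.76$. With $\xi=\cos u-0.76$, we must show that $\xi e^{-K\xi}$ has a nonnegative average, denoted by a bar, over uniformly distributed $u$. The first four moments of $\cos u$ are $s$, $\frac12+\frac s4$, $\frac{3s}4$ and $\frac38+\frac{7s}{32}$, which give
\begin{equation}
\overline{\xi}>0.0669,\quad\overline{\xi^2}<0.0274,\quad
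\overline{\xi^3}>0.0028,\quad\overline{\xi^4}<0.0012.
\end{equation}
Since $-K\xi\le0.611$, Taylor's theorem yields
\begin{equation}
\overline{\xi e^{-K\xi}}\ge\overline\xi-K\overline{\xi^2}+\frac{K^2}2\overline{\xi^3}-\frac{K^3e^{0.611}}6\overline{\xi^4}>0.005.
\end{equation}
Hence $Kv(K)\le2.35\times0.4224<1$, and Eq.~(\ref{cond}) holds for all $K\le2.35$.

For $q=4$ we take $K=3.1$ and $m_0=0.83$. Here $\partial m_1/\partial h_1=\Var\cos u\le(1-\cos\alpha)^2/4<0.0215$, so $m_1(-K)>0.9-3.1\times0.0215>m_0$. Hence $Kv(K)\le3.1\times0.3111<1$.

We now compare these ranges with $K_c$, the threshold for a nonzero spontaneous magnetization $m_*$ of the XY model. Both $J^{\rm nn}$ and $J^{\rm exp}$ are reflection positive, so the infrared bound~\cite{fss} gives
\begin{equation}
K_c\le2I,\qquad I=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d}\,\frac1{1-\hat J(p)}.
\end{equation}
For $J^{\rm nn}$, $I$ is the Watson integral. It decreases with $d$, and is less than $1.517$ for $d=3$ and less than $1.157$ for $d=5$. For $J^{\rm exp}$ we have $1-\hat J=(1-\Phi)/(1-3^{-d})$ with $\Phi=\prod_j(5-4\cos p_j)^{-1}$. Expanding in powers of $\Phi$,
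\begin{equation}
I\le\sum_{n\ge0}I_n^d,\qquad I_n=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,(5-4\cos p)^{-n}.
\end{equation}
Here $I_0=1$ and $I_1=1/3$. The inequalities $5-4\cos p\ge1+8p^2/\pi^2$ and $\int_{\mathbb R}(1+t^2)^{-n}dt\le\sqrt{\pi/(n-1)}$ give $I_n^2\le\pi/[32(n-1)]$ for $n\ge2$. So for all $d\ge3$,
\begin{equation}
I\le1+\tfrac1{27}+(\pi/32)^{3/2}\zeta(3/2)<1.12.
\end{equation}
Table~\ref{tbl} collects the results. In each case the coupling remains short-ranged through the critical point and into the ordered phase.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
States & Weights & Dimension & Upper bound on $K_c$ & Eq.~(\ref{cond}) holds for\\ \hline
$q=3$ & $J^{\rm exp}$ & $d\ge3$ & $2.24$ & $K\le2.35$\\
$q=3$ & $J^{\rm nn}$ & $d\ge5$ & $2.32$ & $K\le2.35$\\
$q=4$ & $J^{\rm nn}$ & $d\ge3$ & $3.04$ & $K\le3.1$\\ \hline
\end{tabular}
\caption{Cases in which the short-ranged regime contains the transition.}
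\label{tbl}
\end{table}

\section{Exact Solution}
\label{exact}

Let $\sigma^x$ and $\sigma^{-x}$ be the configurations with unit $x$ moved one step forward and backward, and let $\nabla_xf=f(\sigma^x)-f(\sigma)$. The generator of the process is $\cL f=\sum_xg_x\nabla_xf$.

Following Ref.~\cite{jk}, turn all rotors through a small angle $\psi>0$. Given $\sigma_x$ and the other angles, rotor $x$ leaves its arc with probability $\psi P_x^++O(\psi^2)$. Two given rotors both leave with probability $O(\psi^2)$. For local $f(\sigma)$ and smooth local $F(\theta)$ it follows that
\begin{equation}
\frac{d}{d\psi}\av{F(\theta)f(\sigma(\theta+\psi))}\Big|_{\psi=0}=\sum_x\av{F^{x+}P_x^+\nabla_xf},
\label{flux}
\end{equation}
where $F^{x\pm}$ is $F$ with $\theta_x$ moved to $\phi_x\pm\alpha$. Also, given the other angles, $Q_x$ times the probability of $\sigma_x$ equals $1/q$. Since $\nabla_xf$ sums to zero around the cycle,
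\begin{equation}
\av{Q_x\nabla_xf}=0.
\label{Qzero}
\end{equation}
Setting $F=1$ and combining the two identities, we find
\begin{equation}
\av{\cL f}=\Omega\,\frac d{d\psi}\av{f(\sigma(\theta+\psi))}\Big|_{\psi=0},\qquad\Omega=2\alpha\lambda g.
\label{master}
\end{equation}
For the choice leading to Eq.~(\ref{weak}), $\Omega=\sqrt3\,g/2$, which is also the frequency at the mean field Hopf bifurcation of Ref.~\cite{wood}.

On the torus the right side of Eq.~(\ref{master}) vanishes by rotational symmetry. The process is irreducible, so for every $K$ its unique steady state is the law $\mu$ of $\sigma(\theta)$ under the weight (\ref{xy}). We may therefore use $\av\cdot$ for steady state averages of the oscillators as well.

For the rest of this section we consider $\mathbb Z^d$ and assume Eq.~(\ref{cond}). By (D1), every Gibbs state of the XY model has the same conditional law $\av\cdot_\sigma$ given $\sigma$. Equation~(\ref{master}) thus holds for every Gibbs state and for all its rotations. The law of $\sigma(\theta+\Omega t)$ therefore solves the master equation on a core, and so it is the law of the process at time $t$. The discrete phase has the Fourier series
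\begin{equation}
e^{i\phi(\theta)}=\sum_{n\equiv1\ ({\rm mod}\ q)}a_ne^{in\theta},\qquad
a_n=\frac{\sin n\alpha}{n\alpha},\qquad\sum_na_n^2=1,
\label{fourier}
\end{equation}
with $a_1=s$. Starting from the magnetized state, the mean of $e^{i\phi_x}$ at time $t$ is consequently
\begin{equation}
s\,m_*e^{i\Omega t}+\text{other harmonics of }\Omega.
\label{osc}
\end{equation}
For $K>K_c$ the array oscillates forever, with minimal period $2\pi/\Omega$.

When $m_*=0$, the XY model has a unique translation invariant Gibbs state~\cite{bfl}. To show that its image attracts every translation invariant initial law $\rho$, we adapt Holley's entropy method~\cite{holley}. Start the torus process from the restriction of $\rho$ to a cube of side $L$, and call its law $\rho_t$. Because $\mu(\sigma)\ge(e^{-2K}/q)^N$, the relative entropy $H$ of $\rho_t$ with respect to $\mu$ is at most $AN$. With $Y=\sqrt{\rho_t/\mu}$, the stationarity of $\mu$ and the inequality $b\ln(b/c)-b+c\ge(\sqrt b-\sqrt c)^2$ give
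\begin{equation}
-\frac{dH}{dt}\ge\sum_x\av{g_x(\nabla_xY)^2}.
\end{equation}
Let $f$ be local with $|f|\le1$, and let $f_x$ be its translate by $x$. Since $\av{U_x}_\sigma=\mu(\sigma^x)/\mu(\sigma)$,
\begin{equation}
\Delta_x(t)\equiv\sum_\sigma\rho_t(\sigma)\big[\av{U_x}_\sigma f_x(\sigma)-f_x(\sigma^{-x})\big]
=-\sum_\sigma\mu(\sigma^x)f_x(\sigma)\nabla_x(Y^2).
\end{equation}
The Cauchy--Schwarz inequality gives $\Delta_x^2\le A\av{(\nabla_xY)^2}$, and hence $\int_0^\infty N^{-1}\sum_x\Delta_x^2\,dt\le A$. As $L\to\infty$ at fixed $t$, Eq.~(\ref{local}) and the convergence of the rates imply that $\Delta_x(t)$ approaches its value $\Delta(t)$ on $\mathbb Z^d$ at all sites far from the boundary. By Fatou's lemma $\Delta$ is square integrable. It is also uniformly continuous, so it tends to zero. Every limit point $\rho_\infty$ of the infinite system thus gives equal averages to $\av{U_x}_\sigma f(\sigma)$ and $f(\sigma^{-x})$, for all continuous $f$.

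Now draw $\sigma$ from $\rho_\infty$ and then $\theta$ from $\av\cdot_\sigma$. For a continuous function $F$ of the angles other than $\theta_x$, we have $\av F_{\sigma^x}\av{U_x}_\sigma=\av{FU_x}_\sigma$. This holds by definition on the torus and passes to the limit. Choosing $f=\delta_{\sigma_x,k}\av F_{\sigma^x}$ shows that, given the other angles, the arcs $k+1$ and $k$ have probabilities in the ratio $W_x(k+1)/W_x(k)$. Within an arc the density is proportional to $w_x$. The law of $\theta$ is therefore the translation invariant Gibbs state, and $\rho_\infty$ is its image. This completes the proof of (i) and (ii).

\section{Critical behavior of the locally coupled model}
\label{critical}

We return to the torus and use the order parameter of Ref.~\cite{wood},
\begin{equation}
r=\av{|Z|},\qquad Z=\frac1N\sum_xe^{i\phi_x}.
\end{equation}
The correlation function and susceptibility, both taken without subtraction of $r^2$, are
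\begin{equation}
C(x)=\av{e^{i(\phi_x-\phi_0)}},\qquad\chi=\sum_xC(x)=N\av{|Z|^2}.
\end{equation}
For the XY model we put $M=N^{-1}\sum_xe^{i\theta_x}$, $m_L=\av{|M|^2}^{1/2}$, $G_n(x)=\av{\cos n(\theta_x-\theta_0)}$ and $\chi_{XY}=Nm_L^2$. We claim that for all $d$, $K$ and $L$,
\begin{gather}
s^2G_1(x)\le C(x)\le G_1(x),\qquad s^2\chi_{XY}\le\chi\le\chi_{XY},\label{Cbound}\\
\frac s{\sqrt2}\,m_L\le r\le m_L.\label{rbound}
\end{gather}
For three states, $s^2>0.68$ and $s/\sqrt2>0.58$.

Rotational symmetry and Eq.~(\ref{fourier}) give $C(x)=\sum_na_n^2G_n(x)$. All $G_n$ are nonnegative~\cite{ginibre}, which proves the lower bound on $C$. The upper bound follows if $G_n\le G_1$ for $n\ne0$. To see this for $x\ne0$, we use a known reflection argument~\cite{peled}. Fix $\theta_0=0$, take $0\le\delta<\delta'\le\pi$, and resolve each rotor along and across the line at angle $(\delta+\delta')/2$. Given the components along the line, the signs of the transverse components form an Ising ferromagnet. The directions $0$ and $\delta$ lie on the same side of the line, and $\delta'$ is the mirror image of $\delta$. By the first Griffiths inequality, $\theta_x=\delta$ is at least as likely as $\theta_x=\delta'$. The density of $\theta_x-\theta_0$ is thus even and decreasing on $[0,\pi]$, so it is a mixture of uniform densities on intervals $[-b,b]$. For each of these, $\sin(nb)/nb\le\sin(b)/b$. This proves Eq.~(\ref{Cbound}).

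The upper bound in Eq.~(\ref{rbound}) follows from $r^2\le\chi/N$. For the lower bound, Eq.~(\ref{fourier}) gives
\begin{equation}
sM(\theta)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{-i\psi}Z(\sigma(\theta+\psi)),
\end{equation}
and hence $s\av{|M|}\le r$. The Lee--Yang theorem for plane rotors implies that the fourth cumulant of $\operatorname{Re}M$ is not positive~\cite{newman}. By rotational symmetry this means $\av{|M|^4}\le2m_L^4$. H\"older's inequality, $m_L^6\le\av{|M|}^2\av{|M|^4}$, then gives $\av{|M|}\ge m_L/\sqrt2$, as required.

We turn to the dynamics, again assuming Eq.~(\ref{cond}). Let $\tau$ be the least time at which $\Var(e^{\tau\cL}f)\le e^{-2}\Var f$ for all observables $f$. For the XY model we take the Langevin dynamics, model A of Ref.~\cite{hh}. Its spectral gap $\Gamma$ and relaxation time are given by
\begin{equation}
\tau_{XY}=\frac1\Gamma=\sup_F\frac{\Var F}{\cD(F)},\qquad\cD(F)=\sum_x\av{|\partial_xF|^2}.
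\end{equation}
The choice $F=e^{i\theta_0}$ shows that $\tau_{XY}\ge1$. We shall prove that
\begin{equation}
A^{-1}\tau_{XY}\le\tau\le A\,\tau_{XY}.
\label{taubound}
\end{equation}
We write $\|f\|^2=\av{|f|^2}$ and note that $f_t=e^{t\cL}f$ obeys
\begin{equation}
\frac d{dt}\|f_t\|^2=-2\cE(f_t),\qquad\cE(f)=\frac12\sum_x\av{g_x|\nabla_xf|^2}.
\label{energy}
\end{equation}

For the upper bound it suffices, by Eq.~(\ref{energy}), to show that $\Var f\le A\tau_{XY}\cE(f)$. The function $f(\sigma(\theta))$ is discontinuous, so we first smooth it with an auxiliary field, a device similar to that of Ref.~\cite{bb}. Given $\theta$, draw independent angles $\omega_x$ with densities proportional to $\exp[B\cos(\omega_x-\theta_x)]$. Given $\omega$, rotor $x$ feels the field $h_x+Be^{i\omega_x}$. Fix $B$ so large that a rotor on the full circle has $K_0(1-|m|^2)\le1/2$ in all such fields. Then (D2), Eq.~(\ref{poinc}) and Eq.~(\ref{cov}) also hold for the law of $\theta$ given $\omega$. Removing the conditioning on $\omega$ can only increase the mean of a conditional variance, so (D2) gives
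\begin{equation}
V\equiv\av{\Var(f|\omega)}\le2\sum_x\av{\Var_xf}\le A\,\cE(f).
\end{equation}
In the last step we used that all $q$ states of a unit have comparable conditional probabilities.

Let $\tilde f(\omega)$ be the mean of $f$ given $\omega$, and let $F(\theta)$ be the mean of $\tilde f$ given $\theta$. By Jensen's inequality, $\|f-F\|^2\le V$. Furthermore,
\begin{equation}
\frac{\partial\tilde f}{\partial\omega_x}=B\Cov\big(\sin(\theta_x-\omega_x),f\,\big|\,\omega\big),
\end{equation}
and $\partial_xF$ is the mean of this derivative given $\theta$. Equation~(\ref{cov}) therefore yields $\cD(F)\le AV$. Altogether,
\begin{equation}
\Var f\le2\Var F+2V\le A(\tau_{XY}+1)\,\cE(f),
\end{equation}
which proves the upper bound.

For the lower bound we must exclude the possibility that the drive speeds up relaxation. We do so by turning each slow XY mode into a slow rotating mode of the array. Let $F$ be smooth with $\sum_x\partial_xF=inF$ for an integer $n$, and put
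\begin{equation}
f(\sigma)=\av F_\sigma,\qquad E_x^\pm(\sigma)=\frac{\av{F^{x\pm}P_x^\pm}_\sigma}{\av{P_x^\pm}_\sigma}.
\end{equation}
The quantities $E_x^\pm$ are the averages of $F$ over the faces $\theta_x=\phi_x\pm\alpha$ of the cell labeled by $\sigma$. Adjacent cells share a face, so $E_x^+(\sigma)=E_x^-(\sigma^x)$. We have
\begin{equation}
\av{P_x^\pm}_\sigma(E_x^\pm-f)=\av{P_x^\pm(F^{x\pm}-F)}_\sigma+\Cov_\sigma(P_x^\pm,F).
\end{equation}
In the first term, $|F^{x\pm}-F|$ is at most the integral of $|\partial_xF|$ over the arc. The second term is controlled by Eqs.~(\ref{cov}) and (\ref{poinc}). Consequently,
\begin{equation}
\sum_x\|E_x^\pm-f\|^2\le A\cD(F),\qquad\cE(f)\le A\cD(F),\qquad\|f\|^2\ge\|F\|^2-A\cD(F).
\label{faces}
\end{equation}
The second inequality follows from the first because $\nabla_xf=(f-E_x^-)(\sigma^x)+(E_x^+-f)(\sigma)$. The third is the average of Eq.~(\ref{poinc}).

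Now apply Eq.~(\ref{flux}) to $\bar F$ and to any observable $\zeta(\sigma)$. By rotational symmetry its left side equals $in\av{\bar f\zeta}$, so
\begin{equation}
\av{\bar f(\cL-in\Omega)\zeta}=\Omega\sum_x\av{P_x^+(\bar f-\bar E_x^+)\nabla_x\zeta}+g(1-\lambda)\sum_x\av{Q_x\bar f\,\nabla_x\zeta}.
\end{equation}
By Eq.~(\ref{Qzero}), we may subtract from $f$ in the last sum its value at $\sigma_x=0$. What remains is bounded by the increments of $f$ around the cycle at $x$. Equation~(\ref{faces}) and the Cauchy--Schwarz inequality then give
\begin{equation}
|\av{\bar f(\cL-in\Omega)\zeta}|\le A\sqrt{\cD(F)\,\cE(\zeta)}.
\end{equation}
We set $\zeta=e^{-in\Omega t}f_t$ and integrate over time. Since $\int_0^\infty\cE(f_t)dt\le\|f\|^2/2$ by Eq.~(\ref{energy}), we arrive at
\begin{equation}
\Big|\av{\bar f\,e^{t\cL}f}-e^{in\Omega t}\|f\|^2\Big|\le A\|f\|\sqrt{t\,\cD(F)}.
\label{mode}
\end{equation}

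The Langevin generator is elliptic on a compact space and commutes with rotations. Its slowest mode $F$ can therefore be chosen smooth, with a definite $n$, zero mean, $\|F\|=1$ and $\cD(F)=\Gamma$. At $t=\tau$, Eq.~(\ref{mode}) gives $(1-e^{-1})\|f\|\le A\sqrt{\Gamma\tau}$. If $\Gamma$ is below a suitable constant, then $\|f\|^2\ge1/2$ by Eq.~(\ref{faces}), and the lower bound follows. Otherwise $\tau_{XY}\le A$. In that case we need only $\tau\ge1/A$, which holds because $e^{i\phi_0}$ has unit variance and $\|\cL e^{i\phi_0}\|\le A$. This proves Eq.~(\ref{taubound}).

Equation~(\ref{mode}) also shows that the critical mode really oscillates. For $F=M$ we have $n=1$, $\cD(M)=1/N$ and $\|f\|^2\ge(\chi_{XY}-A)/N$. When $\chi$ is large, the autocorrelation of $\av M_\sigma$ therefore rotates at frequency $\Omega$, with little damping for all $t\ll\chi$.

A bounded factor changes neither a power law nor a rate of exponential decay. Whenever one of the exponents $\beta$, $\nu$, $\gamma$, $\eta$ or $z$ exists for the XY model, it thus exists for the oscillators and has the same value. This applies both in finite-size scaling at $K_c$ and in the infinite system as $K\to K_c$, and it includes logarithmic corrections. We can now take the dimensions in turn.

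For $d\le2$ the Mermin--Wagner theorem~\cite{mermin} gives $m_L\to0$, so $r\to0$ at every coupling. Together with Table~\ref{tbl}, this shows that the lower critical dimension is 2. For $d=2$ and $J=J^{\rm nn}$, the Kosterlitz--Thouless phase of the XY model~\cite{fs} gives a power law lower bound on $C(x)$ at large $K$. The critical decay $|x|^{-1/4+o(1)}$ obtained in a recent preprint~\cite{openai} carries over in the same way. At such couplings, however, we have shown the rates to be short-ranged only when $q$ is large enough for Eq.~(\ref{cond}) to hold.

For $d=3$, the three-state array has exactly the exponents of the XY ferromagnet with weights $J^{\rm exp}$. The four-state array has exactly those of the nearest neighbor XY model. Equilibrium estimates for this class are $\beta\approx0.3486$, $\nu\approx0.6717$, $\eta\approx0.038$~\cite{campostrini} and $z\approx2.02$~\cite{adzhemyan}. The choice between XY and Ising behavior, which the data of Ref.~\cite{wood} could not settle, is here decided without a fit.

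In higher dimensions, the exponents take their mean field values exactly when those of the XY model do, so the upper critical dimensions agree. In particular, the nearest neighbor XY model is known to have $\gamma=1$ for $d\ge5$~\cite{frohlich}, and so does the corresponding three-state array.

\section{Summary}
\label{summary}

We have studied an array of three-state unidirectional oscillators whose coupling remains short-ranged through the onset of synchrony in every dimension $d\ge3$. The onset occurs at the critical point of an equilibrium XY model. The order parameter, correlations, susceptibility and relaxation time all agree with their equilibrium counterparts up to bounded factors. For this family, the question raised in Ref.~\cite{wood} has an affirmative answer: discrete and continuous phases belong to the same universality class, both statically and dynamically, even with only three states.

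The result has two limitations. First, it identifies the exponents with those of an XY model without computing them, and the values quoted for $d=3$ rest on equilibrium numerics, expansions and universality. Second, the rates are specially chosen and have exponential tails. We have not shown that the critical behavior survives a general change of rates, such as the one that leads to the strictly nearest neighbor model of Ref.~\cite{wood}. The field theory~\cite{risler} suggests that it does for $d\ge3$. In two dimensions, generic driving is instead expected to destroy the Kosterlitz--Thouless phase at long distances~\cite{altman}. The present model offers an exactly solved starting point for studying such perturbations.

\end{document}
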